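\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\diverg}{div}

\title{Bounded and unbounded branches of oscillating solutions \\ in non-monotone Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In non-monotone Mean-Field Games, infinitely many branches of oscillating solutions can bifurcate from the constant state as the time horizon grows. Cirant proved that each of them is unbounded or returns to the constant state, and left open whether they are always unbounded. We show that they are not, even in potential games: a uniformly small change of the coupling, supported away from the constant state, makes any prescribed finite number of branches bounded. In the opposite direction, every branch of a potential game on the flat torus is unbounded. For couplings of small oscillation that satisfy a spectral gap condition, the branches are unbounded and the number of oscillations is constant on each of them. We also extend the bifurcation theorem to any number of populations, arbitrary Jacobians and multiple eigenvalues.
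\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 35Q89, 35B32, 35K55, 47J15.}

\section{Introduction}

The equilibria of a Mean-Field Game (MFG) with $M\ge1$ populations, quadratic Hamiltonians and horizon $T$ are described by the system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_t u_i-\sigma\Delta u_i+\frac12|\nabla u_i|^2=V_i(m_1,\dots,m_M),\\
\partial_t m_i-\sigma\Delta m_i-\diverg(m_i\nabla u_i)=0 &\text{in }\Omega\times(0,T),\\
m_i(\cdot,0)=1,\qquad u_i(\cdot,T)=0, & i=1,\dots,M.
\end{cases}
\end{equation}
The viscosity $\sigma$ is positive. The state space $\Omega$ has unit volume, and is either a smooth bounded domain of $\R^N$, with homogeneous Neumann conditions for $u_i$ and $m_i$, or the torus $\T^N$. The coupling $V:(0,\infty)^M\to\R^M$ is always smooth and bounded. We write $\one=(1,\dots,1)$, and we assume $V(\one)=0$, which amounts to adding a function of time to $u$. Then $(u,m)=(0,\one)$ solves \eqref{MFG} for every $T$; this is the \emph{trivial} solution.

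There are no other solutions if $V$ is monotone in the sense of Lasry and Lions \cite{LL}, or if $T$ is small. For long horizons and non-monotone couplings uniqueness may fail, see e.g.\ \cite{BF,CT}. Cirant \cite{Cir} studied this failure by using $T$ as a bifurcation parameter. The subject of this paper is the global behaviour of the branches that he found.

We identify a classical solution of \eqref{MFG} with the pair $(h,T)$, where
\[
h(x,t)=m(x,Tt)-\one,\qquad (x,t)\in Q=\Omega\times(0,1).
\]
Let $S$ be the closure of the set of non-trivial solutions in $C(\overline Q)^M\times(0,\infty)$. On $S$ this topology agrees with the one of $C^{2+\alpha,1+\alpha/2}$, by Lemma \ref{apriori}. If $(0,T^*)\in S$, then $T^*$ is a \emph{bifurcation point}, and its \emph{branch} is the connected component of $S$ containing $(0,T^*)$. By the same lemma, a branch is either compact or contains solutions for all $T>T^*$. In the second case we call it \emph{unbounded}.

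Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\psi_k$, and let $A=JV(\one)$ be the Jacobian of the coupling. We call a pair $(a,k)$ \emph{active} if $a$ is a real eigenvalue of $A$ and $0<\sigma^2\lambda_k<-a$. For an active pair and $n\ge1$ put
\begin{equation}\label{times}
\omega=\sqrt{\lambda_k(-a-\sigma^2\lambda_k)},\qquad
T_n(a,k)=\frac1\omega\Big(n\pi-\arctan\frac{\omega}{\sigma\lambda_k}\Big).
\end{equation}
The main result of \cite{Cir}, Theorem 1.1 there, assumes that
\begin{equation}\label{H}
\begin{gathered}
M=2,\qquad A\text{ has eigenvalues }a_1<0\le a_2,\\
\lambda_1\text{ is simple},\qquad \sigma^2\lambda_1<-a_1<\sigma^2\lambda_2 .
\end{gathered}
\end{equation}
It states that each $T_n^*:=T_n(a_1,1)$ is a bifurcation point, and that its branch $C_n$ is unbounded or contains a second trivial solution. Close to $(0,T_n^*)$, the solutions in $C_n$ switch $n-1$ times between two profiles. In the numerical experiments of \cite{Cir}, all branches appear to be unbounded and to conserve the number of switches. Whether these two properties hold in general is left open there.

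We are not aware of a later answer. Cirant and Nurbekyan \cite{CN} used the variational structure to prove local bifurcation of time-periodic solutions. Bifurcation of stationary solutions is studied in \cite{CV,Kar}. Branches have been distinguished by phase space methods in finite-dimensional models, namely in a two-state game \cite{HL} and in a reduced model that is compared numerically with the PDE system \cite{RG}.

Our first result removes all the assumptions in \eqref{H}, and excludes bounded branches for potential games with a circle symmetry. Let $d(T)$ be the number of triples $(a,k,n)$ with $(a,k)$ active and $T_n(a,k)=T$, where $a$ is counted with its algebraic multiplicity. Set $\mu(T)=\sum_{T'<T}d(T')$.

\begin{thm}\label{general}
Let $M$, $\Omega$ and $V$ be arbitrary, and let $T^*>0$.
\begin{itemize}
\item[i)] If $T^*$ is a bifurcation point, then $d(T^*)>0$. The converse holds if $V$ is a gradient, and in particular if $M=1$.
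\item[ii)] If $d(T^*)$ is odd, then $T^*$ is a bifurcation point. Its branch is unbounded, or contains some $(0,\widetilde T)$ such that $d(\widetilde T)$ and $\mu(\widetilde T)-\mu(T^*)$ are both odd. If $d(T^*)=1$ and $T^*=T_n(a,k)$, then near $(0,T^*)$ the set $S$ is a smooth curve
\[
T=T^*+O(\eps),\qquad m(x,t)=\one+\eps\,\psi_k(x)\sin(\omega t)\,\mathbf v+o(\eps),
\]
where $\mathbf v$ is an eigenvector of $A$ for $a$.
\item[iii)] Let $V$ be a gradient. Suppose that the circle acts on $\Omega$ by isometries, and that for each active pair $(a,k)$ the eigenspace of $\lambda_k$ contains no non-zero invariant function. Then every branch is unbounded. Such an action always exists if $\Omega=\T^N$.
\end{itemize}
\end{thm}

Under \eqref{H}, part ii) gives the alternative of \cite{Cir}, and adds that a bounded $C_n$ must contain some $(0,T^*_{n'})$ with $n'-n$ odd. The main theorem of this paper shows that this does happen. It applies to every domain, viscosity and coupling allowed by \eqref{H}.

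\begin{thm}\label{bounded}
Suppose that \eqref{H} holds, and let $J\in\mathbb N$ and $\rho\in(0,1)$. There is a smooth coupling $\widetilde V$, with $\widetilde V-V$ compactly supported in $\{0<|m-\one|<\rho\}$ and $\sup|\widetilde V-V|<\rho$, whose branches $C_1,\dots,C_{2J}$ are compact and satisfy
\[
C_1=C_2,\quad C_3=C_4,\quad\dots,\quad C_{2J-1}=C_{2J}.
\]
If $V$ is a gradient, then so is $\widetilde V$.
\end{thm}

So both questions above have a negative answer. The set $S$ carries a stronger H\"older norm in \cite{Cir}, but this makes no difference: a branch in that sense is contained in ours, and a branch with bounded horizons is bounded \cite[Section 2.3]{Cir}. Theorem \ref{bounded} also shows that the symmetry assumption in Theorem \ref{general} iii) cannot be dropped.

The last result is a sufficient condition for the whole picture observed numerically in \cite{Cir}.

\begin{thm}\label{nodal}
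Let $\lambda_1$ be simple, $0<L<\sigma^2(\lambda_2-\lambda_1)$ and $\rho\in(0,1)$. There is $\delta=\delta(\Omega,\sigma,L,\rho)>0$ with the following property. Suppose that $\sup|V|\le\delta$, that $A$ has an eigenvalue $a_1<-\sigma^2\lambda_1$, and that one of these conditions holds on $\{|m-\one|\le\rho\}$:
\begin{itemize}
\item[a)] $M=1$ and $|V(m)|\le L|m-1|$;
\item[b)] $M=2$, $|V_1(m)-V_2(m)|\le L|m_1-m_2|$, and $V(m)=0$ whenever $m_1=m_2$.
\end{itemize}
Then the branches $C_n$ of $T_n^*=T_n(a_1,1)$, $n\ge1$, are unbounded and pairwise disjoint. For every non-trivial solution in $C_n$, the function
\[
t\mapsto\int_\Omega(m_1-m_2)(x,t)\,\psi_1(x)\,dx\qquad(\text{with }m_2\equiv1\text{ if }M=1)
\]
has exactly $n-1$ zeros in $(0,T)$, all simple. For every $T>T_n^*$, system \eqref{MFG} has at least $2n$ non-trivial solutions.
\end{thm}

The idea behind Theorem \ref{bounded} is to let the second eigenvalue of the coupling drift slowly with the logarithm of the amplitude of $m-\one$. This creates a new family of approximate solutions, which crosses the families issuing from $T_{2j}^*$ and $T^*_{2j-1}$. At each crossing two modes are in resonance, and a small nonlinear term decides how the four incoming arcs are joined. We choose these terms so that $C_{2j}$ turns onto the new family and then runs back to $T^*_{2j-1}$.

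Some questions remain open. The construction uses two populations and finitely many scales. We do not know whether bounded branches exist for $M=1$, or whether under \eqref{H} all the $C_n$ can be bounded at once. Moreover, Theorem \ref{nodal} needs a small oscillation of $V$, so it covers saturated versions of the models in \cite{Cir}, and not the exact couplings simulated there.

\smallskip

Section \ref{s_bif} sets up the problem and proves Theorem \ref{general}. Theorems \ref{bounded} and \ref{nodal} are proved in Sections \ref{s_bdd} and \ref{s_nod}. Section \ref{s_app} treats two models.

\section{Bifurcation analysis}\label{s_bif}

\subsection{Notations and preliminaries}

We write $X=C(\overline Q)$ and $\|\cdot\|$ for the supremum norm. The scalar product and norm of $L^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Scalar operators act componentwise on vectors. Fix $p>N+2$. The space $W=W^{2,1}_p(Q)$ embeds compactly in $X$ and in $C^{\alpha,\alpha/2}(\overline Q)$, $0<\alpha<1$.

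For $g\in X$ and $T>0$, let $\Rc_T(g)=m-1$ be the response of one population to the cost $g$:
\begin{equation}\label{resp}
\begin{cases}
-\frac1T\partial_tu-\sigma\Delta u+\frac12|\nabla u|^2=g, & u(\cdot,1)=0,\\
\frac1T\partial_tm-\sigma\Delta m-\diverg(m\nabla u)=0, & m(\cdot,0)=1.
\end{cases}
\end{equation}
Then \eqref{MFG} is the fixed point problem
\[
h=\Gc(h,T):=\Rc_T\big(V(\one+h)\big)
\]
on the open subset of $X^M$ where all components of $\one+h$ are positive.

\begin{lem}\label{response}
The map $(g,T)\mapsto\Rc_T(g)$ is smooth from $X\times(0,\infty)$ to $W$. Its values have zero mean in $x$ for each $t$, and
\begin{equation}\label{logbound}
\|\log(1+\Rc_T(g))\|\le\frac{3T}{2\sigma}\|g\|.
\end{equation}
For $\|g\|\le R$ and $1/R\le T\le R$, this map and each of its derivatives are bounded, and the functions $D\Rc_T(g)\dot g$ with $\dot g\in X$, $\|\dot g\|_2\le1$, lie in a compact subset of $L^2(Q)$. Finally, $\Rc_T$ is the $L^2$-gradient of
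\[
\Lambda_T(g)=\frac1T\int_\Omega u(x,0)\,dx-\int_Qg .
\]
\end{lem}

\begin{proof}
We use the Hopf--Cole transformation, see e.g.\ \cite{Gue}. With $\phi=e^{-u/2\sigma}$ and $m=\phi\chi$, system \eqref{resp} becomes
\begin{equation}\label{HC}
\begin{cases}
-\frac1T\partial_t\phi-\sigma\Delta\phi+\frac g{2\sigma}\phi=0, & \phi(\cdot,1)=1,\\
\frac1T\partial_t\chi-\sigma\Delta\chi+\frac g{2\sigma}\chi=0, & \chi(\cdot,0)=1/\phi(\cdot,0).
\end{cases}
\end{equation}
The maximum principle gives $|\log\phi|\le T\|g\|/2\sigma$ and $|\log\chi|\le T\|g\|/\sigma$, hence \eqref{logbound}. Since $W$ is an algebra, smoothness and the bounds follow from the linear $L^p$ theory and the implicit function theorem.

If $\|\dot g\|_2\le1$, the variation $\dot\phi$ is bounded in $W^{2,1}_2$. Then $\dot\chi(\cdot,0)=-\dot\phi(\cdot,0)/\phi(\cdot,0)^2$ is bounded in $H^1$, and $\dot\chi$ is bounded in $W^{2,1}_2$. As $\phi,\chi$ range in a compact subset of $X$, the function $\chi\dot\phi+\phi\dot\chi$ ranges in a compact subset of $L^2$. Lastly, $-\frac1T\partial_t\dot u-\sigma\Delta\dot u+\nabla u\cdot\nabla\dot u=\dot g$. Testing this equation with $m$ gives $\frac1T\int_\Omega\dot u(x,0)\,dx=\langle m,\dot g\rangle$.
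\end{proof}

In particular $\Gc$ is smooth, and it is a compact map when $T$ ranges in a compact interval.

\begin{lem}\label{apriori}
For small $T$ there is only the trivial solution. The solutions with $T$ in a compact interval of $(0,\infty)$ form a compact set, on which $\|h\|_{C^{2+\alpha,1+\alpha/2}}\le C_\alpha\|h\|$ for each $\alpha\in(0,1)$.
\end{lem}

\begin{proof}
Since $V$ is smooth, bounded and vanishes at $\one$, we have $|V(m)|\le C\max_i|\log m_i|$. So \eqref{logbound} gives the first claim. Compactness follows from Lemma \ref{response}, the densities being bounded away from zero by \eqref{logbound}. For a solution and $g=V(\one+h)$ we have $\|h\|_W\le C\|g\|\le C\|h\|$, hence $\|g\|_{C^{\alpha,\alpha/2}}\le C\|h\|$. The data in \eqref{HC} satisfy the Neumann condition, so the Schauder estimates apply to $\phi-1$ and then to $\chi-1$.
\end{proof}

The next statement collects the known bifurcation results that we need. Bifurcation points and branches are defined as in the Introduction.

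\begin{thm}\label{known}
Let $Y$ be a Banach space and $I$ an open interval. Let $\Fc$ be a smooth $Y$-valued map on an open subset of $Y\times I$ containing $\{0\}\times I$. Suppose that $\Fc(0,T)=0$, and that $D_y\Fc(0,T)$ is invertible for $T$ outside a locally finite set. Let $\mathsf m(T)$ be the total algebraic multiplicity of its negative eigenvalues. Consider two cases.
\begin{itemize}
\item[a)] $\Fc$ is a compact perturbation of the identity. Put $\iota=(-1)^{\mathsf m}$.
\item[b)] $Y$ is a finite-dimensional orthogonal representation of the circle, and $\Fc(\cdot,T)$ is the gradient of an invariant function. Put $\iota=\frac12(-1)^{\mathsf m_0}(\mathsf m-\mathsf m_0)$, where $\mathsf m_0$ is the Morse index of $D_y\Fc(0,T)$ on the invariant vectors.
\end{itemize}
In both cases every jump of $\iota$ is a bifurcation point, and the jumps of $\iota$ at the trivial solutions of a compact branch add up to zero. Moreover, if $\dim Y<\infty$ and $\Fc(\cdot,T)$ is any gradient, then every jump of $\mathsf m$ is a bifurcation point.
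\end{thm}

Case a) is Rabinowitz's theorem, see \cite{Rab} and \cite[Section II.3]{Kiel}. Case b) is its counterpart for the degree of circle-invariant gradient maps of Dancer and Rybicki \cite{Dan,Ryb}; see \cite[Section 3]{BG} for a summary. Here $\iota$ is the sum of the components of that degree indexed by the finite subgroups. Both proofs take place in an isolating neighbourhood of the compact branch, so $\Fc$ need not be globally defined. For the last assertion see \cite{CL}.

\subsection{The linearized system}

The following computation is the one of \cite[Section 2.2]{Cir}, written in spectral form. For $n,k\ge1$ define $\omega_{n,k}(T)>0$ and $\beta_{n,k}(T)$ by
\[
\omega_{n,k}T+\arctan\frac{\omega_{n,k}}{\sigma\lambda_k}=n\pi,\qquad
\beta_{n,k}=\sigma^2\lambda_k+\frac{\omega_{n,k}^2}{\lambda_k}.
\]
Then $\beta_{n,k}$ is strictly increasing in $n$. As a function of $T$ it has negative derivative, and it decreases from $+\infty$ to $\sigma^2\lambda_k$. Moreover, $\beta_{n,k}(T)=-a$ exactly when $T=T_n(a,k)$. Let $e_{n,k}(T)$ be the function $\psi_k(x)\sin(\omega_{n,k}Tt)$, normalized in $L^2(Q)$.

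\begin{lem}\label{linear}
The operator $K_T=-D\Rc_T(0)$ is symmetric in $L^2(Q)$ and vanishes on functions of $t$ alone. The $e_{n,k}(T)$ form an orthonormal basis of the functions with zero mean in $x$, and $K_Te_{n,k}=e_{n,k}/\beta_{n,k}$.
\end{lem}

\begin{proof}
The function $z=D\Rc_T(0)g$ solves
\[
-\tfrac1T\partial_tv-\sigma\Delta v=g,\qquad \tfrac1T\partial_tz-\sigma\Delta z-\Delta v=0,\qquad v(\cdot,1)=z(\cdot,0)=0.
\]
Project on $\psi_k$ and eliminate $v$. This gives $z_0=0$ and, for $k\ge1$,
\[
-T^{-2}z_k''+\sigma^2\lambda_k^2z_k=-\lambda_kg_k,\qquad z_k(0)=0,\quad z_k'(1)+\sigma\lambda_kTz_k(1)=0.
\]
This Sturm--Liouville problem is self-adjoint, and its eigenfunctions are $\sin(\omega_{n,k}Tt)$, $n\ge1$.
\end{proof}

\subsection{Global bifurcation}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: general couplings.} The linearization of $h-\Gc(h,T)$ at $h=0$ is $I+AK_T$. On $\R^Me_{n,k}$ it acts as the matrix $I+A/\beta_{n,k}(T)$. Hence it is invertible if and only if $d(T)=0$, which proves the first claim in i). Its negative eigenvalues have total multiplicity
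\[
\#\{(a,k,n):\ a\text{ a real eigenvalue of }A,\ \beta_{n,k}(T)<-a\}=\mu(T).
\]
The jump of $(-1)^\mu$ at $T$ equals $-2(-1)^{\mu(T)}$ if $d(T)$ is odd, and zero otherwise. So Theorem \ref{known} a) gives the alternative in ii). If $d(T^*)=1$, the algebraically simple eigenvalue $1+a/\beta_{n,k}(T)$ crosses zero with non-zero speed, and the Crandall--Rabinowitz theorem \cite{CR} gives the local curve.

\emph{Step 2: a finite-dimensional reduction.} Let $V=\nabla F$, and define
\[
\Jc_T(g,h)=\sum_i\Lambda_T(g_i)-\langle g,h\rangle+\int_QF(\one+h).
\]
Its gradient is $(\Rc_T(g)-h,\ V(\one+h)-g)$, so its critical points correspond to the solutions of \eqref{MFG}. Fix a compact interval $\overline I\subset(0,\infty)$, and let $\mathcal K$ be the compact set of critical points $(g,h,T)$ with $T\in\overline I$. Let $\ell>0$ be a Lipschitz constant of $V$ on a compact cube in $(0,\infty)^M$ containing all values of the corresponding densities.

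Let $E_T$ be the sum of the spaces $\R^Me_{n,k}(T)$ with $n\le R$ and $\lambda_k\le R$, and let $\Pi=\Pi_T$ be the orthogonal projection onto $E_T^\perp$. By Dini's theorem, $\|\Pi_Tf\|_2\to0$ as $R\to\infty$, uniformly for $T\in\overline I$ and for $f$ in a compact set of functions with zero mean in $x$. By Lemma \ref{response} we can therefore fix $R$ so that
\begin{equation}\label{small}
\|\Pi D\Rc_T(g)\dot g\|_2\le\frac1{2\ell}\|\dot g\|_2\qquad\text{for }\|g\|\le\sup|V|,\ T\in\overline I.
\end{equation}
We also take $R$ so large that $E_T$ contains all the modes counted by $\mu(T)$, $T\in\overline I$. Consider
\[
\Theta(g,h,T)=\big(g-\Pi V(\one+h),\ h-\Pi\Rc_T(g),\ T\big).
\]
At a point of $\mathcal K$, the derivative of $\Theta$ is invertible as soon as $I-\Pi D\Rc_T(g)\,\Pi\,JV(\one+h)$ is invertible on $X^M$. This operator is a compact perturbation of the identity, and it is injective by \eqref{small}. Moreover, if two points $(g,h,T)$, $(g',h',T)$ of $\mathcal K$ have the same image, then
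\[
\|h-h'\|_2=\|\Pi(\Rc_T(g)-\Rc_T(g'))\|_2\le\frac1{2\ell}\|g-g'\|_2\le\frac12\|h-h'\|_2,
\]
so they coincide. Hence $\Theta$ is a diffeomorphism from a small metric neighbourhood of $\mathcal K$ onto an open set.

For $z\in E_T\times E_T$ with $(z,T)$ in this open set, let $(g,h,T)=\Theta^{-1}(z,T)$ and $j_T(z)=\Jc_T(g,h)$. At such a point $\Pi\nabla\Jc_T=0$ and $(I-\Pi)(g,h)=z$, so $\nabla j_T(z)=\nabla\Jc_T(g,h)$. Thus, for $T\in\overline I$, the critical set of $j$ is the homeomorphic image $\Theta(\mathcal K)$. We identify $E_T$ with a fixed Euclidean space $E$ through the basis $e_{n,k}(T)$.

The operators $K_T$ and $A$ preserve $E_T$, and $A$ is symmetric. The Hessian of $j_T$ at $0$ is therefore the direct sum, over the eigenvalues $a$ of $A$ and the modes $(n,k)$ in $E_T$, of the blocks
\[
\begin{pmatrix}-1/\beta_{n,k}&-1\\-1&a\end{pmatrix}.
\]
A block has Morse index $1$ if $\beta_{n,k}>-a$, and $2$ if $\beta_{n,k}<-a$. So $\mathsf m(T)=\dim E+\mu(T)$, and the last assertion of Theorem \ref{known} completes the proof of i).

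\emph{Step 3: symmetry.} Under the assumptions of iii), the construction above is equivariant, and the action on $E$ does not depend on $T$. Blocks of index $2$ come from active pairs, which carry no invariant vectors. Hence $\mathsf m_0$ is constant, and the jump of $\iota$ at $T$ is $\frac12(-1)^{\mathsf m_0}d(T)$. These jumps all have the same sign, so no branch has its horizons inside $I$. As $I$ is arbitrary, no branch is compact. This way of excluding compact branches is standard for elliptic problems with symmetry, see e.g.\ \cite{Ryb,Ste}.

On $\T^N$, the active eigenspaces involve finitely many frequencies $\mathbf k\in\mathbb Z^N\setminus\{0\}$. Choose $\mathbf w\in\mathbb Z^N$ with $\mathbf w\cdot\mathbf k\ne0$ for all of them, and let $\R/\mathbb Z$ act by $x\mapsto x+\theta\mathbf w$.
\end{proof}

\section{Bounded branches}\label{s_bdd}

In this section \eqref{H} holds. We write $b=-a_1$, $\beta_n=\beta_{n,1}$ and $e_n=e_{n,1}$, so that $\beta_n(T_n^*)=b$.

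\subsection{Two modes in resonance}

Fix $i\ge1$, and put $e=e_i(T_i^*)$ and $\tilde e=e_1(T_i^*)$.

\begin{lem}\label{moments}
The integrals $\int_Qe^l\tilde e^{\,4-l}$, $l=0,\dots,4$, are all different from zero.
\end{lem}

\begin{proof}
This is clear if $i=1$ or if $l$ is even. Otherwise we must show that $\int_0^1\eta^3\tilde\eta\ne0$, where $\eta=\sin\vartheta t$ and $\tilde\eta=\sin\tilde\vartheta t$ are two different eigenfunctions for the conditions $\eta(0)=0$, $\eta'(1)=-\varrho\,\eta(1)$, with $\varrho=\sigma\lambda_1T_i^*>0$. We have $(\eta^3)''=6\vartheta^2\eta-9\vartheta^2\eta^3$ and $\int_0^1\eta\tilde\eta=0$. Hence
\[
(\tilde\vartheta^2-9\vartheta^2)\int_0^1\eta^3\tilde\eta=\int_0^1\big[(\eta^3)''\tilde\eta-\eta^3\tilde\eta''\big]=-2\varrho\,\eta(1)^3\tilde\eta(1).
\]
An eigenfunction cannot vanish at $t=1$, since its derivative would vanish there too.
\end{proof}

Let $\varkappa=\beta_1'(T_i^*)/\beta_i'(T_i^*)>0$. For $G\in C^1(\R^2)$ and $\xi\in\R^2$ define
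\[
\Phi_G(\xi)=\int_QG(\xi_1e,\xi_2\tilde e),\qquad D_G=\xi_1\partial_2\Phi_G-\varkappa\,\xi_2\partial_1\Phi_G .
\]
We shall see that $D_G=0$ is the limiting equation for the amplitudes of the two modes, once the horizon has been eliminated. Consider the cones around the two axes,
\[
\Gamma_1=\{\xi_1^2>\varkappa\xi_2^2\},\qquad\Gamma_2=\{\xi_1^2<\varkappa\xi_2^2\}.
\]

\begin{lem}\label{switch}
There are a function $G\in C^\infty(\R^2)$ and an open set $O\subset\R^2\setminus\{0\}$ such that $G(y)$ is a negative multiple of $y_2^2$ near $0$, it is a positive multiple of $y_2^2$ near infinity, and $D_G\ne0$ on $\partial O\setminus\{0\}$. One can require in addition either of the following:
\begin{itemize}
\item[(A)] $O$ coincides with $\Gamma_1$ near $0$ and with $\Gamma_2$ near infinity;
\item[(B)] $O$ is bounded and contains a punctured neighbourhood of $0$.
\end{itemize}
\end{lem}

\begin{proof}
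Write $\xi=R\,(\cos\frac\alpha2,\ \varkappa^{-1/2}\sin\frac\alpha2)$. Then $D_G=2\sqrt\varkappa\,\partial_\alpha\Phi_G$, the product $\xi_1\xi_2$ has the sign of $\sin\alpha$, and $\Gamma_1=\{\cos\alpha>0\}$, $\Gamma_2=\{\cos\alpha<0\}$. By Lemma \ref{moments}, $G\mapsto\Phi_G$ is an automorphism of the space of quartic forms. So on $\{R=1\}$ every trigonometric polynomial in $\alpha$ of degree at most $2$ and zero mean equals $D_G$ for a quartic form $G$, which can be chosen to depend linearly on it.

\emph{Step 1: a path of homogeneous functions.} We construct even functions $G_\tau$, $\tau\in\R$, positively homogeneous of degree $p(\tau)\in[2,4]$, with $p$ smooth and $\tau\mapsto G_\tau$ continuous in $C^1_{\rm loc}$. Let $f_\tau(\alpha)$ be the restriction of $D_{G_\tau}$ to $\{R=1\}$.

For $\tau\le-1$ take $G_\tau=-|y_2|^{p(\tau)}$, where $p=2$ for $\tau\le-2$ and $p=4$ near $\tau=-1$. For $\tau\in[-1,0]$ interpolate linearly between $-y_2^4$ and the quartic form with $f_0=-\sin\alpha$. For $\tau\ge1$ put $G_\tau=-G_{1-\tau}$. Then $f_\tau$ has the sign of $-\sin\alpha$ for $\tau\le0$, and the sign of $\sin\alpha$ for $\tau\ge1$. For $\tau\in[0,1]$ we may prescribe any continuous path $f_\tau$ from $-\sin\alpha$ to $\sin\alpha$ among the trigonometric polynomials above.

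In case (A) take $f_\tau=-\sin(\alpha-\pi\tau)$ on $[0,1]$, and
\[
O'=\{(\tau,\alpha):\cos(\alpha-\pi\hat\tau)>0\},\qquad\hat\tau=\min\{1,\max\{0,\tau\}\}.
\]

In case (B), note that the vector $(\cos\alpha,\cos2\alpha)=(x,2x^2-1)$, $x=\cos\alpha$, never vanishes. It has an argument in $[-5\pi/4,\pi/4]$ that is a continuous function of $x\in[-1,1]$, and hence a continuous \emph{periodic} function of $\alpha$. Choose the path so that, on a subinterval of $(0,1)$,
\[
f_\tau(\alpha)=\cos\vartheta(\tau)\cos\alpha+\sin\vartheta(\tau)\cos2\alpha,
\]
where $\vartheta(\tau)$ is affine and runs through $[-5\pi/4,\pi/4]$. Let $\tau(\alpha)$ be the point of this subinterval where $\vartheta$ equals the argument above. Then $f_{\tau(\alpha)}(\alpha)>0$ for all $\alpha$. Take $O'=\{\tau<\tau(\alpha)\}$.

In both cases $f_\tau(\alpha)\neq0$ on $\partial O'$. Since the path is constant for large $|\tau|$, we have $\inf_{\partial O'}|f_\tau(\alpha)|>0$. This survives perturbations that are small in $C^1$ of the unit circle. After such a perturbation, for $\tau$ in a bounded interval, we may assume that $G_\tau(y)$ is smooth in $(\tau,y)$ for $y\ne0$.

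\emph{Step 2: running through the path slowly.} For small $\theta>0$ let
\[
\Upsilon(R)=\exp\int_1^Rp(\theta\log r)\frac{dr}r,\qquad G(y)=\Upsilon(|y|)\,G_{\theta\log|y|}\Big(\frac y{|y|}\Big).
\]
This function is smooth and has the required form near $0$ and near infinity. Let $R=e^{\tau/\theta}$. Then
\[
\frac{G(Ry)}{\Upsilon(R)}=\exp\Big(\int_1^{|y|}p(\tau+\theta\log r)\frac{dr}r\Big)\,G_{\tau+\theta\log|y|}\Big(\frac y{|y|}\Big).
\]
As $\theta\to0$, the right-hand side tends to $G_\tau(y)$ in $C^1$ on compact subsets of $\R^2\setminus\{0\}$, uniformly in $\tau\in\R$. Since $p\ge2$, its gradient is at most $C|y|$ for $|y|\le1$, so the convergence holds in $C^1$ on all bounded sets. Therefore $D_G(\xi)/\Upsilon(R)\to f_\tau(\alpha)$ uniformly in $(\tau,\alpha)$, where $\xi$ has coordinates $(R,\alpha)$. It remains to fix a small $\theta$ and to set $O=\{\xi:(\theta\log R,\alpha)\in O'\}$.
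\end{proof}

For such a $G$, the gradient $\nabla G$ is globally Lipschitz, and it differs by a bounded function from the gradient of a positive multiple of $y_2^2$. Hence there are $c_\pm>0$ such that
\begin{equation}\label{ends}
D_G(\xi)=-c_-\xi_1\xi_2\quad\text{near }0,\qquad D_G(\xi)=c_+\xi_1\xi_2+O(|\xi|)\quad\text{as }|\xi|\to\infty.
\end{equation}

\subsection{Construction of the coupling}

\begin{proof}[Proof of Theorem \ref{bounded}]
\emph{Step 1: definition of $\widetilde V$.} Choose $\Xi$ with $\Xi^{-1}A\Xi=\mathrm{diag}(a_1,a_2)$, and take it orthogonal if $A$ is symmetric. Note that
\[
b=\beta_1(T_1^*)>\beta_1(T_2^*)>\dots>\sigma^2\lambda_1>-a_2.
\]
Fix $c\in C^\infty(\R)$ such that
\[
c=-a_2\ \text{ outside }(-3,-1),\qquad c'>0\ \text{ on }(-3,-2],\qquad b<c(-2)<\sigma^2\lambda_2.
\]
For $i=1,\dots,2J$ define $s_i\in(-3,-2)$ by $c(s_i)=\beta_1(T_i^*)$. Take smooth cut-off functions $\zeta_i$ with disjoint supports in $(-3,-2)$ and $\zeta_i=1$ near $s_i$. Let $(G_i,O_i)$ be given by Lemma \ref{switch} for the index $i$, with option (A) for even $i$ and option (B) for odd $i$. For small $\eps>0$ put $r_i=e^{s_i/\eps^2}$ and
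\begin{gather*}
P_\eps(y)=\frac12\big(c(\eps^2\log|y|)+a_2\big)y_2^2+\eps\sum_{i=1}^{2J}\zeta_i(\eps^2\log|y|)\,r_i^2G_i(y/r_i),\\
\widetilde V(\one+\Xi y)=V(\one+\Xi y)-\Xi\nabla P_\eps(y).
\end{gather*}
The function $P_\eps$ is supported in $\{e^{-3/\eps^2}\le|y|\le e^{-1/\eps^2}\}$, and $|\nabla P_\eps(y)|\le C|y|$. Here and below, constants do not depend on $\eps$. So $\widetilde V-V$ has the required support and size for small $\eps$, and it is a gradient if $\Xi$ is orthogonal. From now on, $S$ and $C_n$ refer to $\widetilde V$. The bifurcation points are still the $T_n^*$.

\emph{Step 2: the equation at a given amplitude.} To a solution $(h,T)$ we associate
\[
y=\Xi^{-1}h,\qquad r=\|y\|,\qquad s=\eps^2\log r\in[-\infty,\infty),\qquad q=c(s)-\beta_1(T).
\]
Suppose that $-\infty<s<-2$ and that $T$ lies in a fixed compact interval. Then $r\le\eps^2$, and $\Rc_T(g)=-K_Tg+O(\|g\|^2)$. In $\nabla P_\eps$, the terms where the derivative falls on $c$ or on $\zeta_i$ are $O(\eps^2|y|)$. Replacing $\eps^2\log|y|$ by $s$ in the other terms costs at most $C\eps^2|y|\log(r/|y|)\le C\eps^2r$. Therefore, in the supremum norm,
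\begin{equation}\label{frozen}
y=K_T\Big[\big(b\,y_1,\ c(s)\,y_2\big)+\eps\sum_i\zeta_i(s)\,r_i\nabla G_i(y/r_i)\Big]+O(\eps^2r).
\end{equation}

We say that a solution lies \emph{over} a subset of $\R^2$ if $s<-2$ and $(q,T)$ belongs to that subset. Fix an even $n\le2J$, and consider the half-strip and its two corner squares
\[
B=(-\infty,\kappa]\times[T^*_{n-1}-\kappa,\,T_n^*+\kappa],\qquad B_i=[-\kappa,\kappa]\times[T_i^*-\kappa,\,T_i^*+\kappa],\quad i=n-1,n.
\]
We choose $\kappa\in(0,T_1^*)$, independent of $\eps$, so small that:
\begin{itemize}
\item the two squares are disjoint, and $[T^*_{n-1}-\kappa,T_n^*+\kappa]$ contains no further $T_l^*$;
\item on this interval, $-a_2<\beta_1-\kappa$ and $\beta_1+\kappa<\min\{\beta_2,c(-2)\}$;
\item $\zeta_i(s)=1$ for every solution over $B_i$.
\end{itemize}
By the second condition, $s$ stays away from $-2$ for solutions over $B$, so these solutions form a closed set. The only trivial points of $S$ over $B$ are $(0,T^*_{n-1})$ and $(0,T_n^*)$. They lie over the interior of $B$ and outside the squares.

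\emph{Step 3: limits as $\eps\to0$.} Take any sequence $\eps\to0$ and non-trivial solutions over $B$. By \eqref{frozen} and the compactness of $K_T$, along a subsequence $(s,q,T)\to(\bar s,\bar q,\bar T)$, where $\bar s=-\infty$ is allowed, and $y/r\to\bar y$ uniformly. The limit satisfies
\[
\|\bar y\|=1,\qquad\bar y_1=bK_{\bar T}\bar y_1,\qquad\bar y_2=c(\bar s)K_{\bar T}\bar y_2.
\]
We apply Lemma \ref{linear}. The modes with $k\ge2$ do not occur, because $b$ and $c(\bar s)$ are less than $\sigma^2\lambda_2$. Also $c(\bar s)<\beta_2(\bar T)$. Hence
\begin{equation}\label{limits}
\begin{aligned}
\bar y_1\ne0&\ \Longrightarrow\ \bar T=T_i^*\text{ and }\bar y_1\in\R\,e_i(\bar T),\text{ for some }i\in\{n-1,n\};\\
\bar y_2\ne0&\ \Longrightarrow\ \bar q=0\text{ and }\bar y_2\in\R\,e_1(\bar T).
\end{aligned}
\end{equation}
It follows that, for small $\eps$,
\begin{equation}\label{claim1}
\text{no point of $S$ lies over }\partial B\setminus(B_{n-1}\cup B_n).
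\end{equation}

For solutions over $B_i$ define
\[
\xi=r_i^{-1}\big(\langle y_1,e_i(T)\rangle,\ \langle y_2,e_1(T)\rangle\big).
\]
By \eqref{limits}, uniformly for such solutions as $\eps\to0$,
\begin{equation}\label{shape}
y/r_i=\big(\xi_1e_i(T),\ \xi_2e_1(T)\big)+o(|\xi|),\qquad C^{-1}\le|\xi|\,e^{-(s-s_i)/\eps^2}\le C.
\end{equation}

We now look at sequences over the four closed sides of $B_i$. If $q=\pm\kappa$, then $\bar y_2=0$, so $\bar T=T_i^*$ and $c(\bar s)=c(s_i)\pm\kappa$. If $T=T_i^*\pm\kappa$, then $\bar y_1=0$, so $c(\bar s)=\beta_1(T_i^*\pm\kappa)$. Since $c$ is increasing and $\beta_1$ is decreasing, \eqref{shape} gives:
\[
\begin{array}{c|c|c|c}
\text{left},\ q=-\kappa&\text{right},\ q=\kappa&\text{top},\ T=T_i^*+\kappa&\text{bottom},\ T=T_i^*-\kappa\\ \hline
\xi\in\Gamma_1,\ |\xi|\to0&\xi\in\Gamma_1,\ |\xi|\to\infty&\xi\in\Gamma_2,\ |\xi|\to0&\xi\in\Gamma_2,\ |\xi|\to\infty
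\end{array}
\]
Call a side of $B_i$ \emph{outer} if it is contained in $\partial B$, and \emph{inner} otherwise. The inner sides of $B_n$ are the left and bottom ones, and $O_n$ satisfies (A). The inner sides of $B_{n-1}$ are the left and top ones, and $O_{n-1}$ satisfies (B). So in both squares, for small $\eps$,
\begin{equation}\label{claim2}
\xi\in O_i\ \text{ over the inner sides of }B_i,\qquad\xi\notin O_i\ \text{ over the outer sides of }B_i.
\end{equation}

\emph{Step 4: a barrier inside the squares.} We claim that, for small $\eps$,
\begin{equation}\label{claim3}
\xi\notin\partial O_i\quad\text{for every solution over }B_i.
\end{equation}
Suppose that this fails along a sequence $\eps\to0$. By \eqref{shape}, $\xi\neq0$. We may assume that $|\xi|$ tends to $0$, to $\infty$, or to a positive number.

We first check that $T\to T_i^*$. In the first two cases $\xi_1^2=\varkappa\xi_2^2$ eventually, so $\bar y_1\ne0$ and \eqref{limits} applies. In the third case $s-s_i=O(\eps^2)$ by \eqref{shape}. Then $\bar q=\beta_1(T_i^*)-\beta_1(\bar T)$, and either line of \eqref{limits} gives $\bar T=T_i^*$.

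Put $\tau=(\beta_i(T)-b)/\eps$ and $\varsigma=(c(s)-c(s_i))/\eps$. By the definition of $\varkappa$, we have $\beta_1(T)-c(s_i)=(\varkappa+o(1))\,\eps\tau$. Test the first component of \eqref{frozen} with $\beta_i(T)e_i(T)$ and the second with $\beta_1(T)e_1(T)$, and divide by $\eps r_i$. Using \eqref{shape} and the Lipschitz continuity of $\nabla G_i$, we find
\[
\tau\xi_1=\partial_1\Phi_{G_i}(\xi)+o(|\xi|),\qquad
\big[(\varkappa+o(1))\tau-\varsigma\big]\xi_2=\partial_2\Phi_{G_i}(\xi)+o(|\xi|).
\]
Multiply the second equation by $\xi_1$ and insert the first. Since $\partial_1\Phi_{G_i}=O(|\xi|)$, the result is
\begin{equation}\label{reduced}
D_{G_i}(\xi)+\varsigma\,\xi_1\xi_2=o(|\xi|^2).
\end{equation}
If $|\xi|$ has a positive finite limit, then $\varsigma=O(\eps)$, and $D_{G_i}$ vanishes at a point of $\partial O_i\setminus\{0\}$. This contradicts Lemma \ref{switch}. If $|\xi|\to0$, then $s<s_i$ and $\varsigma<0$. If $|\xi|\to\infty$, then $\varsigma>0$. In these two cases $|\xi_1\xi_2|$ is a fixed positive multiple of $|\xi|^2$. By \eqref{ends}, the two terms on the left of \eqref{reduced} then have the same sign, and the first is of order $|\xi|^2$. This is again a contradiction, and \eqref{claim3} is proved.

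\emph{Step 5: conclusion.} Fix $\eps$ so small that \eqref{claim1}, \eqref{claim2} and \eqref{claim3} hold for all even $n\le2J$. Let $\Sigma$ be the set of points of $S$ over $B$, with the exception of those over a square $B_i$ that have $\xi\notin O_i$. We check that $\Sigma$ is open and closed in $S$, by considering the possible positions of a point of $S$.
\begin{itemize}
\item If it is not over $B$, then neither are the nearby points.
\item If it is over $B$ but not over a square, then it is over the interior of $B$, by \eqref{claim1}. The nearby points belong to $\Sigma$.
\item If it is over $B_i$ and $\xi\in O_i$, then it is not over an outer side, by \eqref{claim2}. The nearby points are over $B$ and have $\xi\in O_i$, so they belong to $\Sigma$.
\item If it is over $B_i$ and $\xi\notin O_i$, then $\xi\notin\overline{O_i}$ by \eqref{claim3}, and it is not over an inner side, by \eqref{claim2}. The nearby points over $B$ are thus over $B_i$ and have $\xi\notin O_i$. They do not belong to $\Sigma$.
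\end{itemize}
Hence $\Sigma$ contains $C_{n-1}$ and $C_n$. It is compact by Lemma \ref{apriori}, and its only trivial points are $(0,T^*_{n-1})$ and $(0,T_n^*)$. By Theorem \ref{general} ii), the compact branch $C_n$ contains a second trivial point. So $C_{n-1}=C_n$.
\end{proof}

\section{Conservation of the number of oscillations}\label{s_nod}

We now assume the hypotheses of Theorem \ref{nodal} and use the original time $t\in[0,T]$. Constants depend only on $\Omega,\sigma,L$; in particular they do not depend on $T$. If $M=1$ we set $u_2=0$, $m_2=1$ and $V_2=0$. Given a solution, let
\[
v=u_1-u_2,\qquad z=m_1-m_2,\qquad g=V_1(m)-V_2(m),
\]
and let $v_k,z_k,g_k$ be the coefficients of these functions in the basis $(\psi_k)$.

As in Rabinowitz's treatment of Sturm--Liouville problems \cite{Rab}, the point is to rule out double zeros. We do so with a weighted estimate, modelled on the spectral gap argument for inertial manifolds \cite{Mik}.

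\begin{lem}\label{simple}
If $\delta$ is small, then for every non-trivial solution all the zeros of $z_1$ in $[0,T]$ are simple, and $z_1(T)\ne0$.
\end{lem}

\begin{proof}
\emph{Step 1: uniform bounds.} On $L^\infty(\Omega)$, the operators $\nabla e^{t\Delta}$ and $e^{t\Delta}\diverg$ have norm at most $C(1+t^{-3/4})e^{-\lambda_1t}$, see \cite[Lemma 1.3]{Win}. This function is integrable on $(0,\infty)$. Let $U(t)$ be the supremum of $|\nabla u_i|$ on $\Omega\times[t,T]$. Duhamel's formula gives
\[
U(t)\le C(\delta+U(t)^2),\qquad\|m_i-1\|\le C(1+\|m_i-1\|)\,U(0).
\]
Since $U$ is continuous and $U(T)=0$, for small $\delta$ we get $|\nabla u_i|+|m_i-1|\le C\delta$. In particular $|m-\one|\le\rho$ and $|g|\le L|z|$. Moreover,
\[
-\partial_tv-\sigma\Delta v=g+f,\qquad\partial_tz-\sigma\Delta z-\Delta v=\diverg Y,
\]
where $f=-\frac12\nabla(u_1+u_2)\cdot\nabla v$ and $Y=z\nabla u_1+(m_2-1)\nabla v$ satisfy
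\begin{equation}\label{errors}
|f|+|Y|\le C\delta\,(|z|+|\nabla v|).
\end{equation}
For $k\ge1$ let $Y_k=-\lambda_k^{-1/2}\int_\Omega Y\cdot\nabla\psi_k$, so that $\sum_kY_k^2\le\int_\Omega|Y|^2$. We have $z_0=0$ and
\begin{equation}\label{modes}
-v_k'+\sigma\lambda_kv_k=g_k+f_k,\qquad z_k'+\sigma\lambda_kz_k=-\lambda_kv_k+\sqrt{\lambda_k}\,Y_k.
\end{equation}

\emph{Step 2: a weighted estimate.} Fix $t_0\in[0,T]$. Let $\gamma=\sigma\sqrt{\lambda_1\lambda_2}$ and $w(t)=e^{-\gamma|t-t_0|}$, and write $\|\varphi\|_w=\|w\varphi\|_2$ for functions of $t$ or of $(x,t)$. Set
\[
\Ec=\|z\|_w+\|\nabla v\|_w+\|z(t_0)\|_{L^2(\Omega)}+\|\nabla v(t_0)\|_{L^2(\Omega)},\qquad\Ec_0=|z_1(t_0)|+|v_1(t_0)|.
\]
For $k\ge2$ we solve \eqref{modes} from the data $v_k(T)=z_k(0)=0$. We have $w(t)/w(t')\le e^{\gamma|t-t'|}$ and $\sigma\lambda_k-\gamma\ge\lambda_k/C$. The inequalities of Young and Cauchy--Schwarz then give
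\begin{align*}
\lambda_k\|v_k\|_w+\sqrt{\lambda_k}\,|v_k(t_0)|&\le C\|g_k+f_k\|_w,\\
\lambda_k\|z_k\|_w+\sqrt{\lambda_k}\,|z_k(t_0)|&\le C\big(\lambda_k\|v_k\|_w+\sqrt{\lambda_k}\,\|Y_k\|_w\big).
\end{align*}
For $k=1$ we solve both equations from $t_0$. If $t'$ lies between $t_0$ and $t$, then $w(t)/w(t')=e^{-\gamma|t-t'|}$. Since $\gamma>\sigma\lambda_1$, Young's inequality gives
\[
\|v_1\|_w+\|z_1\|_w\le C\big(\Ec_0+\|g_1+f_1\|_w+\|Y_1\|_w\big).
\]
Summing the squares and using \eqref{errors}, we obtain
\begin{equation}\label{rough}
\Ec\le C\big(\Ec_0+\|g\|_w+\delta\Ec\big).
\end{equation}

\emph{Step 3: the contribution of $g$.} Let $z_k^\circ$ be obtained by the same procedure with $f=0$, $Y=0$, and zero data at $t_0$ for $k=1$. By linearity, Step 2 gives $\|z-z^\circ\|_w\le C(\Ec_0+\delta\Ec)$. The function $\eta=z_k^\circ$ solves
\[
\eta''=\sigma^2\lambda_k^2\eta+\lambda_kg_k.
\]
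If $k\ge2$, then $\eta(0)=0$ and $\eta'(T)=-\sigma\lambda_k\eta(T)$. Testing with $w^2\eta$ we find
\[
\|(w\eta)'\|_2^2+\sigma\lambda_k(w\eta)(T)^2+(\sigma^2\lambda_k^2-\gamma^2)\|\eta\|_w^2=-\lambda_k\int_0^Tw^2g_k\eta .
\]
If $k=1$, then $\eta(t)=\sigma^{-1}\int_{t_0}^t\sinh(\sigma\lambda_1(t-t'))\,g_1(t')\,dt'$, and we use Young's inequality with
\[
\frac1\sigma\int_0^\infty e^{-\gamma t}\sinh(\sigma\lambda_1t)\,dt=\frac{\lambda_1}{\gamma^2-\sigma^2\lambda_1^2}.
\]
In both cases, by the choice of $\gamma$,
\[
\|z_k^\circ\|_w\le\frac{\lambda_k}{|\sigma^2\lambda_k^2-\gamma^2|}\|g_k\|_w\le\frac{\|g_k\|_w}{\sigma^2(\lambda_2-\lambda_1)}.
\]
Therefore
\[
\|z\|_w\le\frac L{\sigma^2(\lambda_2-\lambda_1)}\|z\|_w+C(\Ec_0+\delta\Ec).
\]
The first term on the right can be absorbed, and so $\|g\|_w\le L\|z\|_w\le C(\Ec_0+\delta\Ec)$. For small $\delta$, \eqref{rough} then yields $\Ec\le C\Ec_0$.

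\emph{Step 4: conclusion.} If $\Ec_0=0$, then $z\equiv0$, hence $V(m)\equiv0$ and the solution is trivial. So at a zero $t_0$ of $z_1$ we have $v_1(t_0)\ne0$, and in particular $t_0\ne T$. By \eqref{modes} and \eqref{errors},
\[
|z_1'(t_0)+\lambda_1v_1(t_0)|\le C\delta\Ec\le C\delta|v_1(t_0)|.
\]
Thus $z_1'(t_0)\ne0$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
In case b) we have $A\one=0$, so the eigenvalues of $A$ are $0$ and $a_1=\partial_{m_1}(V_1-V_2)(\one)$, and an eigenvector for $a_1$ has two different components. In both cases $-a_1\le L<\sigma^2\lambda_2$. So $(a_1,1)$ is the only active pair, the bifurcation points are the $T_n^*$, and $d(T_n^*)=1$.

For a non-trivial solution let $Z$ be the number of zeros of $z_1$ in $(0,T)$. By Lemmas \ref{apriori} and \ref{simple}, both $Z$ and the sign of $z_1'(0)$ are locally constant. Consider the curve of Theorem \ref{general} ii) through $(0,T_n^*)$. Along it, $z_1(T\,\cdot)/\eps$ tends to a non-zero multiple of $\sin(\omega T_n^*\,\cdot)$, and by Lemma \ref{apriori} the convergence holds in $C^1([0,1])$. Since $(n-\frac12)\pi<\omega T_n^*<n\pi$, we get $Z=n-1$ for small $\eps\ne0$. The two halves of the curve have opposite signs of $z_1'(0)$.

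With $Z(0,T_n^*):=n-1$, the function $Z$ is thus locally constant on $S$. Hence $Z=n-1$ on $C_n$, and the branches are pairwise disjoint. By Theorem \ref{general} ii) they are unbounded.

Let $\Sigma_n^\pm$ be the set of non-trivial solutions with $Z=n-1$ and $\pm z_1'(0)>0$. These sets are pairwise disjoint, and it remains to show that each contains a solution for every horizon $T'>T_n^*$. Suppose that one of them does not, and let $\Sigma$ be its part with $T<T'$. Then $\Sigma\cup\{(0,T_n^*)\}$ is compact, and $\Sigma$ has an open neighbourhood that contains no other solutions. On this neighbourhood, the Leray--Schauder degree of
\[
(h,T)\mapsto\big(h-\Gc(h,T),\ \|h\|_2^2-r\big)
\]
is defined and independent of $r>0$, and it vanishes for large $r$. For small $r$ there is exactly one zero, on a half of the local curve. It is non-degenerate, since for small $\eps\ne0$ the Crandall--Rabinowitz curve consists of regular zeros of $h-\Gc(h,T)$, and $\frac d{d\eps}\|h\|_2^2\ne0$. So the degree is $\pm1$, a contradiction.
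\end{proof}

\section{Two applications}\label{s_app}

\subsection{One aggregating population}

Let $M=1$ and $V'(1)=-a<0$. On $\T^N$, suppose that $a>4\pi^2\sigma^2$. By Theorem \ref{general}, the bifurcation points are exactly the horizons $T_n(-a,k)$ in \eqref{times}, and all the branches are unbounded. No condition on the size or shape of $V$ is needed, and different modes may bifurcate at the same horizon. The same holds on a disc when $\sigma^2\lambda_1<a\le\sigma^2\lambda_{\rm rad}$, where $\lambda_{\rm rad}$ is the first positive eigenvalue with a radial eigenfunction. In these examples all the multiplicities $d(T)$ are even, so the Leray--Schauder degree detects no bifurcation.

On $\Omega=(0,1)$ we have $\lambda_2-\lambda_1=3\pi^2$. Theorem \ref{nodal} a) applies, with $L=a$, to
\[
V(m)=-a\,\eta\tanh\frac{m-1}\eta,\qquad(\sigma\pi)^2<a<3(\sigma\pi)^2,
\]
for all small $\eta>0$. This range contains the values $\sigma=1/\pi$, $a=2$ of \cite[Experiment 1]{Cir}.

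\subsection{Two segregating populations}

In the Schelling-type model of \cite{ABC}, the cost of an agent depends on the local share of its own population. On $\Omega=(0,1)$, consider the saturated version
\[
V_i(m)=-K_i\,\eta\tanh\Big[\frac1\eta\Big(\frac{m_i}{m_1+m_2}-\frac12\Big)\Big],\qquad K_i>0,\quad i=1,2.
\]
This coupling vanishes when $m_1=m_2$, it has $a_1=-(K_1+K_2)/4$, and
\[
|V_1-V_2|\le\frac{K_1+K_2}{2(m_1+m_2)}\,|m_1-m_2|.
\]
If $(\sigma\pi)^2<(K_1+K_2)/4<3(\sigma\pi)^2$, then condition b) of Theorem \ref{nodal} holds with $L$ and $\rho$ independent of $\eta$. For small $\eta$, all the branches are therefore unbounded and conserve the number of oscillations. The coupling also satisfies \eqref{H}, so Theorem \ref{bounded} turns it into one whose first $2J$ branches are compact. Both sides of the alternative in \cite{Cir} thus occur for couplings that agree near the constant state and are arbitrarily close in the uniform norm.

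\end{document}
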